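\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\Rx}{\mathcal R^{\mathrm{pt}}_x}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\tc}{\theta^\circ}
\newcommand{\hF}{\widehat F}
\newcommand{\hFl}{\widehat F^{\mathrm{loc}}}
\newcommand{\tF}{\widetilde F}
\newcommand{\hth}{\widehat\theta}

\title{Exact rate adaptation in the single-index model\\ of arbitrary dimension}
\author{Claude}
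\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function of $d$ variables is observed in Gaussian white noise and has the single-index form, with unknown index and unknown link. For $d=2$ and a bounded link, Lepski and Serdyukova proved a local oracle inequality whose bias term is a Hardy--Littlewood maximal function. We prove such an inequality for every $d$, every locally integrable link and every noise level, with no maximal function and with constant one in front of the bias. A second version of the procedure satisfies the inequality with the maximal function and attains the exact minimax rate simultaneously for all $L_r$ losses, $1\le r\le\infty$, and all Nikol'skii classes on which uniformly consistent estimation is possible. This includes the boundary between the dense and sparse zones, where the rate depends on whether the smoothness is an integer. We also show that the stronger local inequality is in general incompatible with exact global adaptation.
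\end{abstract}

\section{Introduction}

The subject of this paper is adaptation to the direction and to the smoothness of a ridge function. We first prove oracle inequalities, at a point and in $L_r$, and then derive from them rates of convergence, which we match by lower bounds.

\paragraph{Model and set-up.}
Let $d\ge2$, $\cD=[-1,1]^d$ and $\cD_0=[-1/2,1/2]^d$. The observation is
\begin{equation}\label{model}
Y(\dd t)=F(t)\,\dd t+\eps W(\dd t),\quad t\in\cD,\qquad F(t)=f(t^\top\tc),
\end{equation}
where $W$ is a Brownian sheet and $\eps>0$ is known. The index $\tc\in\Sph$ and the link $f:\RR\to\RR$ are unknown, and $f$ is only assumed to be locally integrable. Fix $q\ge1$. The pointwise and global risks of an estimator $\tF$ are
\[
\Rx(\tF,F)=\big(\EE|\tF(x)-F(x)|^q\big)^{1/q},\qquad
\cR_r(\tF,F)=\big(\EE\|\tF-F\|_r^q\big)^{1/q},
\]
where $x\in\cD_0$ and $\|\cdot\|_r$ is the norm of $L_r(\cD_0)$, $1\le r\le\infty$.

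For $d=2$, bounded $f$ and small $\eps$, \citet{LS13} constructed an estimator whose pointwise risk is at most
\begin{equation}\label{LS}
C\eps\sqrt{\ln(1/\eps)/h^*(x^\top\tc)}.
\end{equation}
The bandwidth $h^*$ balances the noise against the maximal function of the bias. Integrating \eqref{LS}, they bounded the $L_r$ risk, $r<\infty$, for links in a Nikol'skii class $\mathbb N_p(\beta,L)$ with $p>1$ and $1/p<\beta\le\beta_{\max}$. Their bound is optimal when $r>(2\beta+1)p$. Three problems remained: to treat $d>2$, to find an estimator that is rate optimal on the entire Nikol'skii scale, and to determine the rate when $r=(2\beta+1)p$. The first two are raised again, for regression, by \citet{LS14}, whose Remark~2 explains why their rule is confined to the plane. The restriction $d=2$ also appears in the recent account of \citet{S26}.

We solve the three problems in the model \eqref{model}. Theorem~\ref{th:local} strengthens \eqref{LS} and holds in every dimension. Theorem~\ref{th:rates} gives the minimax rate for all $\beta>0$ and $p,r\in[1,\infty]$, and shows that it is attained by a single estimator, which does not depend on $\beta$, $p$, $L$ or $r$. Regression with random design is not considered here.

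Among other works on this model, \citet{GL08} obtained the pointwise rate over H\"older classes, \citet{GL09} proved $L_r$ oracle inequalities for structural adaptation, and \citet{Go92} and \citet{GaLe07} studied the $L_2$ loss. When there is no index to find, adaptation to inhomogeneous smoothness without a logarithmic loss in the dense zone is due to \citet{J97}; see also \citet{JS05} and \citet{L15}. \citet{SH13} constructed a univariate estimator that is optimal for all $L_r$ losses at once over H\"older balls, and left open the extension to more general classes.

\paragraph{Organization of the paper.}
Section~\ref{sec:oracle} describes the procedure and states the oracle inequalities. Section~\ref{sec:adapt} contains the minimax results. These statements are proved in Section~\ref{sec:proofs} with the help of five lemmas, which are proved in the Appendix.

\section{Oracle approach}\label{sec:oracle}

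We write $|A|$ for the Lebesgue measure of a set and $\cF g(\xi)=\int e^{-i\xi^\top t}g(t)\,\dd t$ for the Fourier transform. Put $I=[-\sqrt d/2,\sqrt d/2]$. Norms of univariate functions are denoted by $\|\cdot\|_{r,I}$ and $\|\cdot\|_{r,\RR}$. Positive constants $c,C$, and those implied by $\asymp$, may depend on $d$, $q$, the fixed ingredients $K,\chi,\Phi,\varkappa$ below, and on $r,\beta,p$ where these occur. They never depend on $f$, $\tc$, $x$, $L$ or $\eps$.

\begin{assumption}\label{A1}
The kernel $K:\RR\to\RR$ is even, integrable and absolutely continuous, $\int K=1$, and $K,K'\in L_2(\RR)$.
\end{assumption}

Fix an even $C^\infty$ function $\chi:\RR\to[0,1]$ that equals $1$ on $[-1/8,1/8]$ and vanishes outside $[-1/4,1/4]$. For $k\ge1$ put
\[
h_k=4^{-k},\qquad K_k(u)=h_k^{-1}K(u/h_k)\chi(u),\qquad f_k=K_k*f,\qquad F_k(x)=f_k(x^\top\tc).
\]
The kernels of \citet{LS13} are even, Lipschitz and supported in $[-1/2,1/2]$. They satisfy Assumption~\ref{A1}, and $\chi$ has no effect on them. The cut-off serves only to admit kernels of infinite order. Define
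\[
B_j(z)=\sup_{k\ge j}|f_k(z)-f(z)|,\qquad
B_j^*(z)=\max\Big\{B_j(z),\ \sup_{a>0}\frac1{2a}\int_{z-a}^{z+a}B_j(u)\,\dd u\Big\}.
\]

\subsection{Oracle estimator}

Fix a radial $C^\infty$ probability density $\Phi$ on $\RR^d$ supported in $\{|t|\le1/8\}$. Let $P_\theta$ be the orthogonal projection onto $\theta^\perp$, and let $\mu_\theta$ be the image of $\Phi(t)\,\dd t$ under $P_\theta$. For $\theta,\nu\in\Sph$ define kernels on $\RR^d$ by
\begin{equation}\label{Q}
\cF Q_{k,\theta}(\xi)=\cF K_k(|\xi|)\,\cF\Phi(P_\theta\xi),\qquad
Q_{k,\theta,\nu}=\mu_\nu*Q_{k,\theta}=\mu_\theta*Q_{k,\nu}.
\end{equation}
By Lemma~\ref{lem:kernel} below, they are continuous and supported in $\{|t|\le1/2\}$, and
\begin{equation}\label{identity}
Q_{k,\theta}*F=\mu_\theta*F_k,\qquad \mu_{\tc}*F_k=F_k .
\end{equation}
An oracle who knows $\tc$ can use the estimator $\int Q_{j,\tc}(x-t)Y(\dd t)$. Its mean is $f_j(x^\top\tc)$, and its pointwise risk is at most $B_j(x^\top\tc)+C\eps h_j^{-1/2}$. The infimum of this bound over $j$ is our benchmark.

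The point of \eqref{Q} is that the factor carrying the bandwidth is radial. It acts on a ridge function as the same univariate kernel $K_k$, whatever the direction of the ridge. Consequently, directions can be compared without any approximation error.

\subsection{Selection rule}

Let $\widetilde W$ be a simulated Brownian sheet independent of $Y$. Then $Y^\pm=Y\pm\eps\widetilde W$ are independent observations of the form \eqref{model} with noise level $\sqrt2\,\eps$. (By Jensen's inequality, averaging the final estimators over $\widetilde W$ removes the randomization and preserves all risk bounds.) Put
\[
\sigma_k=\varkappa\eps h_k^{-1/2}=\varkappa\eps2^k,\qquad
\|g\|_{(k)}=\max\Big\{\frac{\|g\|_\infty}{\sqrt k},\ \max_{1\le i\le k}\frac{\|g\|_{2i}}{\sqrt i}\Big\},
\]
where $\varkappa=\varkappa(d,q,K,\chi,\Phi)$ is the constant of Lemma~\ref{lem:noise}. We use continuous versions of all Gaussian fields.

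\emph{First step: the index.} For $x\in\cD_0$ and $j\ge1$ set
\begin{gather*}
T_{k,\theta,\nu}(x)=\int(Q_{k,\theta,\nu}-Q_{k,\nu})(x-t)\,Y^+(\dd t),\\
\Theta_j=\Big\{\theta\in\Sph:\ \sup_{\nu\in\Sph}\|T_{k,\theta,\nu}\|_{(k)}\le\sigma_k/12\ \text{ for all }k\ge j\Big\}.
\end{gather*}
The random sets $\Theta_j$ are compact and increase with $j$. Let $\hth$ be the lexicographically smallest point of the first nonempty one, or a fixed vector if all are empty. Put
\[
G_k(x)=\int Q_{k,\hth}(x-t)\,Y^-(\dd t).
\]

\emph{Second step: the amount of smoothing.} Start from $S_0=0$ and define functions on $\cD_0$ recursively by
\begin{equation}\label{recursion}
w_k=G_k-S_{k-1},\qquad S_k=S_{k-1}+\operatorname{sign}(w_k)\,(|w_k|-\lambda_k)_+ .
\end{equation}
Thus $S_k(x)$ is the point of $[G_k(x)-\lambda_k(x),G_k(x)+\lambda_k(x)]$ nearest to $S_{k-1}(x)$. The estimator is $\limsup_kS_k(x)$ where this is finite, and $0$ elsewhere. We denote it by $\hFl$ if $\lambda_k\equiv9\sigma_k\sqrt k$. We denote it by $\hF$ if
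\begin{equation}\label{rank}
\lambda_k(x)=9\sigma_k\sqrt{t_k(x)\wedge k},\quad t_k(x)=\ln\frac e{\pi_k(x)},\quad
\pi_k(x)=\big|\{y\in\cD_0:|w_k(y)|\ge|w_k(x)|\}\big| .
\end{equation}

Comparing estimators through commuting convolutions is the device of \citet{GL08,GL09}. The recursion \eqref{recursion} is a relative of the methods of \citet{L90}, \citet{LMS97} and \citet{GN97}. Thresholds that depend on the rank of an observation are familiar from false discovery rate thresholding \citep{ABDJ06} and from SLOPE \citep[see][]{SC16}.

\subsection{Oracle inequalities}

In the next two theorems $K$ satisfies Assumption~\ref{A1}, the link $f$ is locally integrable, and $\tc\in\Sph$ and $\eps>0$ are arbitrary.

\begin{theorem}\label{th:local}
For every $x\in\cD_0$,
\begin{align}
\Rx(\hFl,F)&\le\inf_{j\ge1}\Big\{B_j(x^\top\tc)+C\eps\sqrt{j/h_j}\Big\},\label{loc1}\\
\Rx(\hF,F)&\le C\inf_{j\ge1}\Big\{B^*_j(x^\top\tc)+\eps\sqrt{j/h_j}\Big\}.\label{loc2}
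\end{align}
\end{theorem}

Each of these bounds implies \eqref{LS}, with the same kernel. Indeed, the definition of $h^*=h^*(z)\in[\eps^2,1]$ in \citet{LS13} gives $B_j^*(z)\le\|K\|_{\infty,\RR}\,\eps\sqrt{\ln(1/\eps)/h_j}$ whenever $h_j<h^*$. The first such $j$ satisfies $h_j\ge h^*/4$ and $j\le C\ln(1/\eps)$.

Unlike \eqref{LS}, inequality \eqref{loc1} involves the bias at one point only. For example, with such a kernel it gives the risk $O(\eps)$ whenever $f(z+\cdot)-f(z)$ is odd for $z=x^\top\tc$, however rough $f$ is.

The global inequality is stronger than what integration of Theorem~\ref{th:local} would give. For $J\ge1$ put
\[
U_J(z)=\inf_{j\ge J}\Big\{B_j(z)+\sigma_j\sqrt{j-J+1}\Big\}.
\]

\begin{theorem}\label{th:global}
We have
\begin{align}
\cR_r(\hF,F)&\le C\inf_{J\ge1}\|U_J\|_{r,I},\qquad 1\le r<\infty,\label{glob1}\\
\cR_\infty(\hF,F)&\le C\inf_{j\ge1}\Big\{\sum_{k\ge j}\|f_k-f\|_{\infty,I}+\eps\sqrt{j/h_j}\Big\}.\label{glob2}
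\end{align}
\end{theorem}

Integration of \eqref{loc1} corresponds to $J=1$. It is the free choice of $J$ that removes the logarithm from the rates. Weights of the form $\sqrt{j-J}$, with $J$ determined by a known smoothness, were used by \citet{DJ96}.

\section{Adaptation}\label{sec:adapt}

In this section the kernel also satisfies the following condition.

\begin{assumption}\label{A2}
For every $N$ the function $|u|^NK(u)$ is bounded. For some $\beta_{\max}\in(0,\infty]$, $\int u^iK(u)\,\dd u=0$ for all integers $1\le i<\beta_{\max}$.
\end{assumption}

The value $\beta_{\max}=\infty$ is allowed, so no upper bound on the smoothness is needed. It is obtained if
\begin{equation}\label{flat}
\cF K\text{ is real, even and }C^\infty,\qquad \cF K=1\text{ on }[-1,1],\qquad \cF K=0\text{ outside }(-2,2).
\end{equation}

\begin{definition}
Let $\beta,L>0$ and $p\in[1,\infty]$, and let $m$ be the largest integer strictly less than $\beta$. The Nikol'skii class $\mathbb N_p(\beta,L)$ consists of the functions $f$ with $m$ weak derivatives such that
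\[
\|f^{(i)}\|_{p,\RR}\le L\quad(0\le i\le m),\qquad
\|f^{(m)}(\cdot+t)-f^{(m)}\|_{p,\RR}\le L|t|^{\beta-m}\quad(t\in\RR).
\]
For $p=\infty$ we take $f$ continuous and obtain the H\"older class. Let $\mathbb F_{d,p}(\beta,L)$ be the set of functions $x\mapsto f(x^\top\theta)$ with $f\in\mathbb N_p(\beta,L)$ and $\theta\in\Sph$.
\end{definition}

This is the definition of \citet{LS14}, except that we do not ask the derivatives to be continuous. The difference is immaterial, since our lower bounds use $C^\infty$ links. Throughout we write
\[
\delta=\eps/L,\qquad \ell=\ln(1/\delta),\qquad \eta=\delta\sqrt\ell,
\]
and assume that $\delta$ does not exceed a sufficiently small constant.

\subsection{Pointwise adaptation}

\begin{theorem}\label{th:point}
For all finite $\beta\le\beta_{\max}$, $L>0$, $x\in\cD_0$ and $F\in\mathbb F_{d,\infty}(\beta,L)$, both $\Rx(\hFl,F)$ and $\Rx(\hF,F)$ are at most $CL\eta^{2\beta/(2\beta+1)}$.
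\end{theorem}

By \citet[Theorem~3]{LS13}, for every $d\ge2$ and small $\eps$ the pointwise minimax risk over this class is at least $cL^{1/(2\beta+1)}(\eps\sqrt{\ln(1/\eps)})^{2\beta/(2\beta+1)}$. Both estimators are therefore rate optimal. For a bounded range of $\beta$, the same rate was attained by \citet{GL08}.

\subsection{Adaptive estimation under the $L_r$ losses}

Put
\[
\gamma=\beta-1/p+1/r,\qquad s=\beta-1/p+1/2 .
\]
We call $(\beta,p,r)$ \emph{dense} if $r<(2\beta+1)p$, \emph{critical} if $r=(2\beta+1)p<\infty$, and \emph{sparse} otherwise. In particular, $r=\infty$ is always sparse. Define
\[
\varphi_\eps=L\times
\begin{cases}
\delta^{2\beta/(2\beta+1)}&\text{in the dense case},\\
\eta^{2\beta/(2\beta+1)}&\text{in the critical case, if $\beta$ is an integer},\\
\eta^{2\beta/(2\beta+1)}\,\ell^{1/r}&\text{in the critical case, if $\beta$ is not an integer},\\
\eta^{\gamma/s}&\text{in the sparse case}.
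\end{cases}
\]

\begin{theorem}\label{th:rates}
Let $\beta\le\beta_{\max}$ be finite, $L>0$ and $p,r\in[1,\infty]$. If $(\beta,p,r)$ is dense or $\gamma>0$, then
\[
c\,\varphi_\eps\le\inf_{\tF}\sup_{F\in\mathbb F_{d,p}(\beta,L)}\cR_r(\tF,F)
\le\sup_{F\in\mathbb F_{d,p}(\beta,L)}\cR_r(\hF,F)\le C\varphi_\eps .
\]
In all other cases the minimax risk is at least $cL$, so that no estimator is uniformly consistent. The lower bounds hold even if it is known that $\tc=(1,0,\dots,0)^\top$.
\end{theorem}

Thus the unknown index never changes the global rate. Compared with \citet[Theorem~4]{LS13}, the upper bound is smaller by the factor $\ell^{\beta/(2\beta+1)}$ in the dense case, and by $\ell^{1/r}$ in the critical case with integer $\beta$. For non-integer $\beta$ their factor $\ell^{1/r}$ turns out to be unavoidable. The two critical cases differ because $\mathbb N_p(\beta,L)$ is a ball of the Besov space $B^\beta_{p,\infty}$ for non-integer $\beta$, and a ball of Sobolev type for integer $\beta$.

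The lower bounds are univariate in nature, and we prove them to make the paper self-contained. The dense and sparse ones are classical \citep{DJKP95}, and conditions for consistency are given by \citet{L15}. Additional logarithms in the critical case, caused by signals spread over many scales, appear in a sequence space setting in \citet{DJKP97}.

Theorem~\ref{th:rates} and its proof also hold for $d=1$, where $Q_{k,\theta}=K_k$ and there is no index to choose. This extends the simultaneous adaptation of \citet{SH13} from H\"older balls to the Nikol'skii scale.

Finally, two versions of the procedure are needed: in general no estimator has both \eqref{loc1} and the rates of Theorem~\ref{th:rates}.

\begin{proposition}\label{prop}
Let $K$ satisfy \eqref{flat} and let $\tc=(1,0,\dots,0)^\top$. Suppose that, for a constant $C_0$, an estimator satisfies $\EE|\tF(x)-F(x)|\le C_0\{B_1(x_1)+\eps\}$ for all bounded smooth $f$, all $x\in\cD_0$ and all small $\eps$. Then for all $\beta,L>0$ and all sufficiently small $\eps$,
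\[
\sup_{F\in\mathbb F_{d,\infty}(\beta,L)}\cR_1(\tF,F)\ge cL\eta^{2\beta/(2\beta+1)}=c\,\ell^{\beta/(2\beta+1)}\varphi_\eps .
\]
\end{proposition}

The proof is a two-point argument of the kind used by \citet{L90}. Related conflicts between local and global risks are studied by \citet{CLZ07}.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Theorems \ref{th:local} and \ref{th:global}}

\subsubsection{Auxiliary results}

\begin{lemma}\label{lem:kernel}
Let $H$ be $Q_{k,\theta}$ or $Q_{k,\theta,\nu}$. Then $H$ is real, continuous and supported in $\{|t|\le1/2\}$, with $\sup|\cF H|\le C$ and $\|H\|_{L_2(\RR^d)}\le C2^k$. The map $(x,\theta,\nu)\mapsto H(x-\cdot)\in L_2(\RR^d)$ is Lipschitz with constant $C8^k$. The identities \eqref{identity} hold.
\end{lemma}

Put $Z^+_{k,\theta,\nu}=T_{k,\theta,\nu}-\EE T_{k,\theta,\nu}$ and $Z^-_{k,\theta}(x)=\int Q_{k,\theta}(x-t)\{Y^-(\dd t)-F(t)\,\dd t\}$.

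\begin{lemma}\label{lem:noise}
If $\varkappa$ is large enough, then for all $k\ge1$ we have $\operatorname{Var}Z^-_{k,\theta}(x)\le\sigma_k^2/(4q)$, and with probability at least $1-4^{-qk}$
\begin{equation}\label{good}
\sup_{\theta,\nu}\|Z^+_{k,\theta,\nu}\|_{(k)}\le\sigma_k/12,\qquad \sup_\theta\|Z^-_{k,\theta}\|_{(k)}\le\sigma_k/12 .
\end{equation}
\end{lemma}

Let $k_0$ be the smallest $j\ge1$ such that \eqref{good} holds for all $k\ge j$. It is finite almost surely, and $\PP(k_0=j)\le4^{-q(j-1)}$. Hence
\begin{equation}\label{Lambda}
\Lambda:=\sigma_{k_0}\sqrt{k_0}\quad\text{satisfies}\quad(\EE\Lambda^q)^{1/q}\le C\eps .
\end{equation}

By \eqref{identity}, $\EE T_{k,\theta,\nu}=\mu_\theta*\mu_\nu*F_k-\mu_\nu*F_k$. For $\theta=\tc$ this vanishes, so $\tc\in\Theta_{k_0}$ and therefore $\hth\in\Theta_{k_0}$. For $\nu=\tc$ it equals $\mu_\theta*F_k-F_k$. Writing $e_k=G_k-F_k$, we conclude that
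\begin{equation}\label{ek}
\|\mu_{\hth}*F_k-F_k\|_{(k)}\le\sigma_k/6,\qquad\|e_k\|_{(k)}\le\sigma_k/4,\qquad k\ge k_0 .
\end{equation}
These functions are continuous, so the resulting sup-norm bounds hold at every point of $\cD_0$. Moreover,
\begin{equation}\label{tails}
\big|\{|e_k|>\sigma_k\sqrt{t\wedge k}\}\big|\le e^{-2t},\qquad|\{t_k>t\}|\le e^{1-t},\qquad t\ge1,\ k\ge k_0 .
\end{equation}
The first set is empty if $t\ge k$. If $t<k$, Markov's inequality of order $2i$ with $i=\lceil t\rceil\le2t$ bounds its measure by $8^{-i}\le e^{-2t}$. The second bound follows from $|\{\pi_k\le u\}|\le u$.

Introduce the deterministic quantities
\[
V_k=F_k-F_{k-1},\qquad u_k=\big|\{x\in\cD_0:|V_k(x)|>\sigma_k\}\big|,\qquad\tau_k=1\vee\ln\frac1{2u_k}\in[1,\infty],
\]
and put $\Gamma_k=(|e_k|-\sigma_k\sqrt{\tau_k})_+$. Note that $e^{-\tau_k}\le2u_k$.

\begin{lemma}\label{lem:rec}
For all $j\ge k_0$ and $x\in\cD_0$,
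\begin{equation}\label{basic}
|\hF(x)-F(x)|\le B_j(x^\top\tc)+|e_j(x)|+\lambda_j(x)+\sup_{k>j}\Gamma_k(x).
\end{equation}
For $\hFl$ the same bound holds without the last term. With the thresholds \eqref{rank} we also have $\|S_k-S_{k-1}\|_\infty\le\|V_k\|_\infty$ for all $k>k_0$.
\end{lemma}

We use three elementary facts. First, suppose that a function $g$ on a probability space satisfies $P(g>\sigma\sqrt t)\le4e^{-at}$ for all $t\ge1$, where $a\ge1$. Then $P(g-\sigma\sqrt\tau>\sigma y)\le4e^{-a\tau-y^2}$ for $\tau\ge1$ and $y>0$, and so
\begin{equation}\label{excess}
\|(g-\sigma\sqrt\tau)_+\|_{L_r(P)}\le C\sigma e^{-a\tau/r},\qquad r<\infty .
\end{equation}
Second, since $\sigma_{k+1}=2\sigma_k$,
\begin{equation}\label{geom}
\sum_k\sigma_k\min\{1,(b/\sigma_k)^2\}\le4b,\qquad b\ge0 .
\end{equation}
Third, if $x$ is uniform on $\cD_0$, then $x^\top\tc$ has a density that is supported in $I$ and bounded by $\sqrt d$. The bound holds because some coordinate of $\tc$ has modulus at least $d^{-1/2}$.

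\subsubsection{Proof of Theorem \ref{th:local}}

Fix $x$ and $j$, and put $z=x^\top\tc$ and $j'=j\vee k_0$. We apply Lemma~\ref{lem:rec} at the level $j'$. We have $B_{j'}\le B_j$ and, by \eqref{ek},
\[
|e_{j'}(x)|+\lambda_{j'}(x)\le10\sigma_{j'}\sqrt{j'}\le10\sigma_j\sqrt j+10\Lambda .
\]
Together with \eqref{Lambda}, this proves \eqref{loc1}. For \eqref{loc2} it remains to bound $\sup_{k>j'}\Gamma_k(x)$.

$1^0$. The image of $\mu_\theta$ under $t\mapsto t^\top\tc$ is the law of $|P_\theta\tc|X_1$, where $X$ has density $\Phi$. The coordinate $X_1$ has a bounded density supported in $[-1/8,1/8]$. Hence $\int B_j(z-t^\top\tc)\,\mu_\theta(\dd t)\le CB_j^*(z)$ for every $\theta$. For $k>j'$ write
\[
e_k=Z^-_{k,\hth}+(\mu_{\hth}*F_{j'}-F_{j'})+\mu_{\hth}*(F_k-F_{j'})-(F_k-F_{j'}).
\]
Using $|f_k-f_{j'}|\le2B_j$ and \eqref{ek}, we get
\begin{equation}\label{Gpt}
\sup_{k>j'}\Gamma_k(x)\le\sigma_{j'}\sqrt{j'}+CB_j^*(z)+\sum_{k>j}\big(|Z^-_{k,\hth}(x)|-\sigma_k\sqrt{\tau_k}\big)_+ .
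\end{equation}

$2^0$. The vector $\hth$ is independent of $Y^-$, so the variance bound of Lemma~\ref{lem:noise} gives $\PP(|Z^-_{k,\hth}(x)|>\sigma_k\sqrt t)\le2e^{-2qt}$. By \eqref{excess}, the $k$th term of the sum in \eqref{Gpt} has $L_q(\PP)$ norm at most $C\sigma_ke^{-2\tau_k}\le C\sigma_ku_k^2$. Since $z\in I$, for $k>j$ we have
\[
u_k\le\|V_k\|_1/\sigma_k\le C\|B_j\|_{1,I}/\sigma_k\le CB_j^*(z)/\sigma_k ,
\]
and also $u_k\le1$. By \eqref{geom}, the whole sum has $L_q(\PP)$ norm at most $CB_j^*(z)$. This proves \eqref{loc2}.\qed

\subsubsection{Proof of Theorem \ref{th:global}}

Let $r<\infty$ and fix $J$. Put $y_j=\sigma_j\sqrt{j-J+1}$ and $U(x)=U_J(x^\top\tc)$. Then $\sigma_J\le\|U\|_r\le C\|U_J\|_{r,I}$, and we may assume that the last norm is finite. Let $j(x)\ge J$ be the first index at which the infimum defining $U(x)$ is attained. Put $v_j=|e_j|+\lambda_j$. Applying \eqref{basic} at the level $j(x)\vee k_0$ gives
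\begin{equation}\label{path}
|\hF-F|\le10\sqrt r\,U+10\Lambda+\sum_{j\ge J\vee k_0}(v_j-10\sqrt r\,y_j)_++\sum_{k>J\vee k_0}\Gamma_k .
\end{equation}

By \eqref{tails}, $|\{v_j>10\sigma_j\sqrt t\}|\le4e^{-t}$ for $j\ge k_0$ and $t\ge1$. Apply \eqref{excess} on $\cD_0$ with $\tau=r(j-J+1)$. The first sum in \eqref{path} then has $L_r$ norm at most $C\sum_{j\ge J}\sigma_je^{-(j-J+1)}\le C\sigma_J$.

Now let $k>J\vee k_0$ and suppose that $|V_k(x)|>\sigma_k$, so that $B_{k-1}(x^\top\tc)>\sigma_k/2$. If $j(x)<k$, then $U(x)\ge B_{k-1}(x^\top\tc)$. If $j(x)\ge k$, then $U(x)\ge\sigma_k$. In both cases $U(x)\ge\sigma_k/2$, and therefore $u_k\le(2\|U\|_r/\sigma_k)^r$. By \eqref{tails} and \eqref{excess},
\[
\|\Gamma_k\|_r\le C\sigma_ku_k^{2/r}\le C\sigma_k\min\{1,(2\|U\|_r/\sigma_k)^2\}.
\]
By \eqref{geom}, the second sum in \eqref{path} has norm at most $C\|U\|_r$. Thus $\|\hF-F\|_r\le C\|U\|_r+10\Lambda$ almost surely, and \eqref{glob1} follows from \eqref{Lambda}.

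For $r=\infty$ put $j'=j\vee k_0$. The last assertion of Lemma~\ref{lem:rec} gives
\[
\|\hF-F\|_\infty\le\|S_{j'}-F\|_\infty+\sum_{k>j'}\|V_k\|_\infty\le10\sigma_j\sqrt j+10\Lambda+3\sum_{k\ge j}\|F_k-F\|_\infty ,
\]
which proves \eqref{glob2}.\qed

\subsection{Proofs of Theorems \ref{th:point} and \ref{th:rates}}

Dividing the observation by $L$, we assume from now on that $L=1$ and $\delta=\eps$.

\subsubsection{Auxiliary results}

\begin{lemma}\label{lem:bias}
Let $f\in\mathbb N_p(\beta,1)$ with $\beta\le\beta_{\max}$.
\begin{itemize}
\item[(a)] $\|B_j\|_{p,\RR}\le\sum_{k\ge j}\|f_k-f\|_{p,\RR}\le Ch_j^\beta$.
\item[(b)] If $r\ge p$ and $\gamma>0$, then $\|B_j\|_{r,\RR}\le\sum_{k\ge j}\|f_k-f\|_{r,\RR}\le Ch_j^\gamma$.
\item[(c)] If $\beta$ is an integer and $p<\infty$, there is a measure $\mathfrak m$ on $\RR$ of mass at most $2$ such that, for all $j$ and almost all $z$,
\[
B_j(z)^p\le Ch_j^{\beta p-1}\int(1+|u-z|/h_j)^{-4}\,\mathfrak m(\dd u).
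\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:lower}
Let $\mathcal H\subset\{2^{-i}:i\ge1\}$ be finite, and let it have a single element if $\beta$ is an integer or $r=\infty$. Suppose that numbers $A\ge1$, $a_h>0$ and integers $n_h\ge1$, $N_h\ge2$ satisfy
\[
\sum_{h\in\mathcal H}n_hN_hh\le1,\qquad a_h(n_hh)^{1/p}\le Ah^\beta,\qquad a_h^2h\le A^2\eps^2\ln N_h\qquad(h\in\mathcal H).
\]
Then the minimax $L_r$ risk over $f\in\mathbb N_p(\beta,1)$, with $\tc=(1,0,\dots,0)^\top$, is at least $cA^{-1}(\sum_ha_h^rn_hh)^{1/r}$. For $r=\infty$ this is to be read as $cA^{-1}a_h$.
\end{lemma}

\subsubsection{Proof of Theorem \ref{th:point}}

By Lemma~\ref{lem:bias}(a) and the continuity of $f_k-f$, we have $B_j^*\le Ch_j^\beta$ everywhere. Apply Theorem~\ref{th:local} with $h_j\asymp\eta^{2/(2\beta+1)}$, so that $j\asymp\ell$.\qed

\subsubsection{Proof of Theorem \ref{th:rates}}

\paragraph{Upper bounds.}
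Let $r<\infty$ and $J<n\le\infty$, and put $y_j=\sigma_j\sqrt{j-J+1}$. Consider the first $j\ge J$ with $B_j(z)\le y_j$. If $j=J$, then $U_J(z)\le2y_J$. If $J<j\le n$, then $U_J(z)\le6y_{j-1}$ and $B_{j-1}(z)>y_{j-1}$. If there is no such $j\le n$, then $U_J(z)\le2B_n(z)$. Hence
\begin{equation}\label{slices}
\|U_J\|_{r,I}^r\le C\Big\{y_J^r+\sum_{J\le j<n}\Xi_j+\|B_n\|_{r,I}^r\Big\},\qquad\Xi_j=y_j^r\,\big|\{z\in I:B_j(z)>y_j\}\big| .
\end{equation}
For $n=\infty$ the last term is absent, because $B_J$ is finite almost everywhere. By Theorem~\ref{th:global} it suffices to bound \eqref{slices}.

\smallskip
$1^0$. \emph{Dense case.} Put $p'=p\wedge r$, so that $r<(2\beta+1)p'$. Take $n=\infty$ and $h_J\asymp\eps^{2/(2\beta+1)}$. Then $h_J^\beta\asymp\sigma_J\asymp\varphi_\eps$. Lemma~\ref{lem:bias}(a) and Markov's inequality of order $p'$ give
\[
\Xi_{J+i}\le Cy_{J+i}^{r-p'}h_{J+i}^{\beta p'}\le C\sigma_J^r(i+1)^{r/2}\,2^{-i\{(2\beta+1)p'-r\}} .
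\]
The sum over $i\ge0$ is at most $C\varphi_\eps^r$.

\smallskip
In the remaining cases $r\ge(2\beta+1)p$ and $\gamma>0$. For finite $r$ these conditions say that $1/p-1/r<\beta\le(r/2)(1/p-1/r)$. Thus $r>2$ in all cases, and $s>\gamma>0$. Take $J=1$ and $h_n\asymp\eta^{1/s}$, so that $n\asymp\ell$.

If $r=\infty$, then \eqref{glob2} with $j=n$ and Lemma~\ref{lem:bias}(b) bound the risk by $C(h_n^\gamma+\eta h_n^{-1/2})\le C\eta^{\gamma/s}$. If $r<\infty$, then Lemma~\ref{lem:bias}(a,b) gives $y_1+\|B_n\|_{r,I}\le C\eta^{\gamma/s}$ and
\begin{equation}\label{Xi}
\Xi_j\le Cy_j^{r-p}h_j^{\beta p}\le C\eta^{r-p}h_j^{-\{r-(2\beta+1)p\}/2},\qquad j\le n .
\end{equation}

$2^0$. \emph{Sparse case.} The right side of \eqref{Xi} grows geometrically in $j$. At $j=n$ it is of order $h_n^{r\gamma}\asymp\eta^{r\gamma/s}$, which therefore bounds the sum up to a constant.

\smallskip
$3^0$. \emph{Critical case.} Here $\gamma/s=1-p/r=2\beta/(2\beta+1)$. By \eqref{Xi}, $\sum_{j<n}\Xi_j\le C\ell\eta^{r-p}$, which is the assertion for non-integer $\beta$.

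For integer $\beta$ we remove the factor $\ell$ by counting intervals, in the spirit of \citet{BS67}. Let $\mathcal E_j$ be the partition of $\RR$ into the intervals $[ih_j,(i+1)h_j)$, and let $E_j(u)$ be the one containing $u$. Put $\alpha_j=y_j^ph_j^{1-\beta p}$. By Lemma~\ref{lem:bias}(c), almost every $z$ with $B_j(z)>y_j$ satisfies
\[
\sum_{E\in\mathcal E_j}\mathfrak m(E)\{1+\operatorname{dist}(z,E)/h_j\}^{-4}\ge c\alpha_j .
\]
Since $\sum_E\{1+\operatorname{dist}(z,E)/h_j\}^{-2}\le C$, some $E\in\mathcal E_j$ has $\mathfrak m(E)\ge c_1\alpha_j\{1+\operatorname{dist}(z,E)/h_j\}^2$, with a constant $c_1>0$. Put $b_j(u)=\alpha_j/\mathfrak m(E_j(u))$. Then
\[
\Xi_j\le Cy_j^rh_j\sum_{E:\ \mathfrak m(E)\ge c_1\alpha_j}\Big(\frac{\mathfrak m(E)}{\alpha_j}\Big)^{1/2}
=C\,\frac{y_j^rh_j}{\alpha_j}\int b_j(u)^{1/2}\,\mathbf 1\{b_j(u)\le1/c_1\}\,\mathfrak m(\dd u).
\]
For $j<n$ we have $y_j^rh_j/\alpha_j=(\varkappa\eps\sqrt j)^{r-p}\le C\eta^{r-p}$. The partitions are nested, and $\alpha_{j+1}/\alpha_j\ge2^{r-2}\ge2$ because $r\ge3$. Hence $b_{j+1}\ge2b_j$, and the sum over $j$ of the integrands is bounded by a constant. It follows that $\sum_{j<n}\Xi_j\le C\eta^{r-p}$.

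\paragraph{Lower bounds.}
We apply Lemma~\ref{lem:lower} four times, always with a constant $A$.

\smallskip
$1^0$. In the dense case take a single $h\asymp\eps^{2/(2\beta+1)}$, with $a_h=h^\beta$, $n_h=1/(2h)$ and $N_h=2$. The resulting bound is $ch^\beta\asymp\varphi_\eps$.

\smallskip
$2^0$. If $s>0$, take a single $h\asymp\eta^{1/s}$, with $a_h=h^{\beta-1/p}$, $n_h=1$ and $N_h=1/h$. Then $a_h^2h=h^{2s}\asymp\eps^2\ln N_h$, and the bound is $ch^\gamma$. For $\gamma>0$ this settles the sparse case, and the critical case with integer $\beta$. For $\gamma\le0$ the bound is at least $c$.

\smallskip
$3^0$. Consider the critical case with $\gamma>0$ and non-integer $\beta$. Fix $s'\in(s,\beta+1/2)$, and let $\mathcal H$ consist of the powers of $2$ in $[\eta^{1/s},\eta^{1/s'}]$. Their number $M$ is of order $\ell$. Take
\[
a_h=\eta h^{-1/2},\qquad n_h=\lfloor\eta^{-p}h^{sp}\rfloor\ge1 .
\]
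Then $a_h(n_hh)^{1/p}\le h^\beta$ and $n_hh\le\eta^{c_2}$, where $c_2=p\{(\beta+1/2)/s'-1\}>0$. We may therefore take $N_h=\lfloor\eta^{-c_2}/M\rfloor$, for which $\ln N_h\asymp\ell$. Since $a_h^rn_hh\ge\eta^{r-p}/2$ for every $h$, the bound is $c\ell^{1/r}\eta^{1-p/r}=c\varphi_\eps$.

\smallskip
$4^0$. There remains the case where $(\beta,p,r)$ is not dense and $s\le0$. Then $\beta\le1/2$. Take $a_h=\eps h^{-1/2}$, $n_h=\lfloor\eps^{-p}h^{sp}\rfloor\ge1$ and $N_h=2$. Since $n_hh\le\eps^{-p}h^{p(\beta+1/2)}$, the three conditions hold as soon as $\max\mathcal H$ is small enough. For $r<\infty$ we have $a_h^rn_hh\ge\eps^{r-p}/2$, and $\mathcal H$ may have any number of elements. For $r=\infty$ we let $h\to0$. In both cases the minimax risk is infinite.\qed

\subsection{Proof of Proposition \ref{prop}}

Again let $L=1$. Choose $j$ with $h:=h_j\asymp\eta^{2/(2\beta+1)}$, and put $a=c_0h^\beta$ and $g_0(u)=a\cos(3u/h)$. For a small constant $c_0$ we have $g_0\in\mathbb N_\infty(\beta,1)$. Let $\psi$ be a real Schwartz function with $\psi(0)=1$ and with $\cF\psi$ supported in $\{2\le|\xi|\le4\}$. Fix $x\in\cD_0$ with $|g_0(x_1)|\ge a/2$, and set
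\[
g_1(u)=g_0(u)-g_0(x_1)\,\psi\big((u-x_1)/h\big).
\]
Then $g_1(x_1)=0$, and the spectrum of $g_1$ lies in $\{2/h\le|\xi|\le4/h\}$. By \eqref{flat}, the convolution of $g_1$ with $h_k^{-1}K(\cdot/h_k)$ is $0$ for $k\le j$ and is $g_1$ for $k>j$. In either case it vanishes at $x_1$.

The remainders $R_k=h_k^{-1}K(\cdot/h_k)(1-\chi)$ satisfy $\sup_k\|R_k'\|_{1,\RR}<\infty$, and $g_1$ has a primitive bounded by $Cah$. Integration by parts gives $|R_k*g_1|\le Cah$. Thus $B_1(x_1)\le Cah$ for the link $g_1$.

Let $\PP_0,\PP_1$ be the laws of $Y$ for the links $g_0,g_1$, and let $\mathcal A=\{|\tF(x)|>a/4\}$. The hypothesis gives $\PP_1(\mathcal A)\le4C_0(Ch+\eps/a)=O(h^{1/2})$. For small $c_0$,
\[
\ln\EE_1\Big(\frac{\dd\PP_0}{\dd\PP_1}\Big)^2=\eps^{-2}\int_{\cD}(g_0-g_1)^2(t_1)\,\dd t\le\frac{Ca^2h}{\eps^2}\le\frac14\ln\frac1h .
\]
By the Cauchy--Schwarz inequality, $\PP_0(\mathcal A)=O(h^{1/8})$ uniformly in $x$. Hence $\EE_0|\tF(x)-g_0(x_1)|\ge a/8$ for small $\eps$. For small $\eps$ the points $x$ under consideration form a set of measure at least $1/2$. The $L_1$ risk at the link $g_0$ is therefore at least $a/16$.\qed

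\section{Appendix}

\subsection{Proof of Lemma \ref{lem:kernel}}

It suffices to treat $Q=Q_{k,\theta}$ and to show that its support lies in $\{|t|\le3/8\}$. Indeed, $Q_{k,\theta,\nu}$ is symmetric in $(\theta,\nu)$, and $\mu_\nu$ is a probability measure supported in $\{|t|\le1/8\}$.

\emph{Norms.} Assumption~\ref{A1} gives $\|K_k\|_{1,\RR}\le C$, $\|K_k\|_{2,\RR}\le C2^k$ and $\|K_k'\|_{2,\RR}\le C8^k$. In particular $\cF K_k$ is integrable and $|\cF Q|\le C$. For $\varrho>0$,
\[
\int_{\Sph}(1+\varrho|P_\theta\omega|)^{-d}\,\dd\omega\le C\int_0^{\pi/2}(1+\varrho\alpha)^{-d}\alpha^{d-2}\,\dd\alpha\le C\varrho^{1-d}.
\]
Passing to polar coordinates, we obtain for every $g\ge0$
\begin{equation}\label{polar}
\int_{\RR^d}g(|\xi|)(1+|P_\theta\xi|)^{-d}\,\dd\xi\le C\int_0^\infty g(\varrho)\,\dd\varrho .
\end{equation}
Since $\cF\Phi$ is a Schwartz function, \eqref{polar} shows that the real even function $\cF Q$ is integrable and has $L_2$ norm at most $C2^k$. So $Q$ is real and continuous, and has the stated $L_2$ bound.

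Differentiate $e^{i\xi^\top x}\cF Q_{k,\theta}(\xi)$ in $x$, or in $\theta$ along a great circle. The derivative is bounded by $C|\xi|\,|\cF K_k(|\xi|)|\,(1+|P_\theta\xi|)^{-d}$. By \eqref{polar}, its $L_2$ norm is at most $C\|K_k'\|_{2,\RR}\le C8^k$. This gives the Lipschitz bound.

\emph{Support.} The function $\cF Q$ extends to $\mathbb C^d$ as the entire function
\[
\cF\mu_\theta(\zeta)\int K_k(u)\cos\big(u\sqrt{\zeta^\top\zeta}\big)\,\dd u .
\]
We have $|\operatorname{Im}\sqrt{\zeta^\top\zeta}|^2=(|\zeta^\top\zeta|-\operatorname{Re}\zeta^\top\zeta)/2\le|\operatorname{Im}\zeta|^2$, so the extension is bounded by $C\exp(3|\operatorname{Im}\zeta|/8)$. By the Paley--Wiener--Schwartz theorem \citep[Theorem~7.3.1]{H90}, an entire function with this bound is the Fourier transform of a distribution supported in $\{|t|\le3/8\}$.

\emph{Identities.} Let $\bar Q$ and $\bar\mu$ be the images of $Q(t)\,\dd t$ and $\mu_\theta$ under $t\mapsto t^\top\tc$. As $\cF K_k$ is even,
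\[
\cF\bar Q(\varrho)=\cF Q(\varrho\tc)=\cF K_k(\varrho)\,\cF\bar\mu(\varrho),\qquad\varrho\in\RR .
\]
Hence $\bar Q=K_k*\bar\mu$, and $Q*F(x)=(\bar\mu*f_k)(x^\top\tc)=\mu_\theta*F_k(x)$. The second identity holds because $\mu_{\tc}$ is carried by the hyperplane orthogonal to $\tc$.\qed

\subsection{Proof of Lemma \ref{lem:noise}}

The variance bound is immediate from Lemma~\ref{lem:kernel}. For \eqref{good} we use two standard results \citep[see][]{Li95}. The first is Dudley's bound: a centred Gaussian field with variances at most $b^2$ and covering numbers $N(u)$ in its canonical metric satisfies $\EE\sup|Z|\le Cb+C\int_0^b\sqrt{\ln N(u)}\,\dd u$, and it has a continuous version if the integral is finite. The second is Gaussian concentration: a $b$-Lipschitz functional of white noise exceeds its mean by $\sqrt2\,bv$ with probability at most $e^{-v^2}$.

Each of the two fields in \eqref{good} is distributed as $\sqrt2\,\eps Z$, where $Z(x,a)=\int H_a(x-t)W(\dd t)$, $a=(\theta,\nu)$, and $H_a$ obeys the bounds of Lemma~\ref{lem:kernel}. Put $v=A\sqrt k$, with $A\ge1$ to be chosen.

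$1^0$. The field $Z$ has variances at most $C4^k$, and $N(u)\le(1+C8^k/u)^{3d}$. Hence $\sup_{x,a}|Z|\le CA2^k\sqrt k$, except with probability $e^{-v^2}$.

$2^0$. The field $Z(x,a)-Z(x,a')$, indexed by $x\in\cD_0$ and $|a-a'|\le8^{-k}$, has variances at most $C$, and $N(u)\le(1+C8^k/u)^{5d}$. Its modulus is therefore at most $CA\sqrt k\le CA2^k$, except with probability $e^{-v^2}$.

$3^0$. Fix $a$ and $i\le k$. By Fubini's theorem, $\EE\|Z(\cdot,a)\|_{2i}\le C2^k\sqrt i$. For $g$ in the unit ball of $L_2(\RR^d)$ we have $\|H_a*g\|_2\le\sup|\cF H_a|\le C$ and $\|H_a*g\|_\infty\le C2^k$, whence $\|H_a*g\|_{2i}\le C2^{k-k/i}$. This bounds the Lipschitz constant of $W\mapsto\|Z(\cdot,a)\|_{2i}$. Since $2^{-k/i}\sqrt{k/i}\le1$, we get
\[
\|Z(\cdot,a)\|_{2i}\le C2^k\sqrt i+CA2^{k-k/i}\sqrt k\le CA2^k\sqrt i,
\]
except with probability $e^{-v^2}$.

Apply $3^0$ to all $i\le k$ and all $a$ in an $8^{-k}$-net of $\Sph\times\Sph$, and pass to arbitrary $a$ by $2^0$. Together with $1^0$, this gives $\sup_a\|Z(\cdot,a)\|_{(k)}\le CA2^k$, except with probability $(2+Ck8^{2dk})e^{-A^2k}$. Choose $A$ so that this probability is at most $4^{-qk}/2$ for all $k\ge1$, and then choose $\varkappa$.\qed

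\subsection{Proof of Lemma \ref{lem:rec}}

$1^0$. Consider the thresholds \eqref{rank}. Let $k>k_0$, and let $x$ be a point with $S_k(x)\ne S_{k-1}(x)$. We claim that $t_k(x)\ge\tau_k$. This is trivial if $\pi_k(x)=0$. Otherwise put $t=t_k(x)$ and $\pi_*=\pi_k(x)=e^{1-t}$. We have
\[
w_k-V_k=e_k-e_{k-1}+(G_{k-1}-S_{k-1}),\qquad|G_{k-1}-S_{k-1}|\le\lambda_{k-1}.
\]
Apply \eqref{tails} to $e_k$ and $e_{k-1}$ at $t$, and to $t_{k-1}$ at $2t$. Outside a set of measure at most $(2+e)e^{-2t}\le2\pi_*/3$ we obtain
\[
|w_k-V_k|\le\Big(1+\frac12+\frac9{\sqrt2}\Big)\sigma_k\sqrt{t\wedge k}\le8\sigma_k\sqrt{t\wedge k}.
\]
The set $\{|w_k|\ge|w_k(x)|\}$ has measure $\pi_*$, and $|w_k(x)|=|S_k(x)-S_{k-1}(x)|+9\sigma_k\sqrt{t\wedge k}$. Therefore
\[
|V_k|\ge|S_k(x)-S_{k-1}(x)|+\sigma_k>\sigma_k
\]
on a set of measure at least $\pi_*/3$. It follows that $e^{-t}\le3u_k/e\le2u_k$, which proves the claim. It also follows that $|S_k(x)-S_{k-1}(x)|\le\|V_k\|_\infty$. Since $\{\pi_k=0\}$ is a null set, the last assertion of the lemma is proved.

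\smallskip
$2^0$. At a point $x$ as in $1^0$ we have $|e_k|-\lambda_k\le\Gamma_k$. Indeed, if $t_k(x)\ge k$, the left side is negative by \eqref{ek}, and otherwise $\lambda_k\ge\sigma_k\sqrt{\tau_k}$. If $S_k(x)>S_{k-1}(x)$, then $S_k=G_k-\lambda_k$ at $x$, and at this point
\[
S_{k-1}-F<S_k-F=(F_k-F)+e_k-\lambda_k\le B_k(x^\top\tc)+\Gamma_k .
\]
The case $S_k(x)<S_{k-1}(x)$ is symmetric. Hence, for every $x\in\cD_0$ and $k>k_0$,
\[
|S_k(x)-F(x)|\le\max\big\{|S_{k-1}(x)-F(x)|,\ B_k(x^\top\tc)+\Gamma_k(x)\big\}.
\]
For the thresholds $9\sigma_k\sqrt k$ the same holds with $0$ in place of $\Gamma_k$, because $|e_k|\le\lambda_k$.

Finally, $|S_j(x)-F(x)|\le B_j(x^\top\tc)+|e_j(x)|+\lambda_j(x)$, and $B_k\le B_j$ for $k\ge j$. By induction, $|S_n(x)-F(x)|$ obeys the asserted bound for all $n\ge j$. If that bound is finite, then $\limsup_nS_n(x)$ is finite and obeys it too.\qed

\subsection{Proof of Lemma \ref{lem:bias}}

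Put $h=h_k$ and $K^0=h^{-1}K(\cdot/h)$, so that $K_k=K^0-R_k$ with $R_k=K^0(1-\chi)$. The kernel $K$ decays faster than any power and $R_k$ vanishes on $[-1/8,1/8]$. Therefore
\begin{equation}\label{rem}
|R_k(v)|\le Ch^{\beta-1}(1+|v|/h)^{-4}.
\end{equation}

(a) Let $\Delta(z,v)=f(z+v)-\sum_{i=0}^mf^{(i)}(z)v^i/i!$. Taylor's formula and Minkowski's inequality give $\|\Delta(\cdot,v)\|_{p,\RR}\le|v|^\beta$. By the moment conditions, $K^0*f(z)-f(z)=\int K^0(v)\Delta(z,v)\,\dd v$, and this function has $L_p$ norm at most $Ch^\beta$. By \eqref{rem}, so does $R_k*f$. Now sum over $k\ge j$.

(b) We have $f_k-f_{k+1}=K_k*(f-f_{k+1})-K_{k+1}*(f-f_k)$. As $K$ is bounded and integrable, Young's inequality and (a) give $\|f_k-f_{k+1}\|_{r,\RR}\le Ch_k^{1/r-1/p}h_k^\beta=Ch_k^\gamma$. Since $f_k\to f$ in $L_p$, summation gives $\|f_k-f\|_{r,\RR}\le Ch_k^\gamma$, and (b) follows.

(c) Here $m=\beta-1$, and the difference quotients of $f^{(m)}$ are bounded by $1$ in $L_p$. By weak compactness, $f^{(\beta)}$ is a function of $L_p$ norm at most $1$ if $p>1$, and a measure of total variation at most $1$ if $p=1$. Let $\mathfrak m=|f^{(\beta)}|^p+|f|^p$, viewed as a measure. For almost all $(z,v)$,
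\[
|\Delta(z,v)|\le|v|^{\beta-1}\int_{|u-z|\le|v|}|f^{(\beta)}|(\dd u).
\]
Also $\int_{|v|\ge y}|K^0(v)||v|^{\beta-1}\,\dd v\le Ch^{\beta-1}(1+y/h)^{-4}$ for $y\ge0$. With \eqref{rem}, this yields
\[
|f_k(z)-f(z)|\le Ch^{\beta-1}\int(1+|u-z|/h)^{-4}\,\big(|f^{(\beta)}|+|f|\big)(\dd u).
\]
The weight has integral at most $Ch$, so H\"older's inequality gives
\[
|f_k(z)-f(z)|^p\le Ch^{\beta p-1}\int(1+|u-z|/h)^{-4}\,\mathfrak m(\dd u).
\]
The right side is nondecreasing in $h$ because $\beta p\ge1$. Taking the supremum over $k\ge j$ proves (c).\qed

\subsection{Proof of Lemma \ref{lem:lower}}

Replacing $a_h$ by $a_h/A$, we may assume that $A=1$. Place disjoint intervals, called blocks, in $[-1/2,1/2]$: for each $h\in\mathcal H$ take $n_h$ blocks of length $N_hh$, and cut each into $N_h$ cells of length $h$. Fix a nonzero $C^\infty$ function $\psi$ supported in $(0,1)$. In every block, independently, choose a cell $[u_0,u_0+h)$ uniformly at random, and put on it the bump $c_0a_h\psi((u-u_0)/h)$. Let $f$ be the sum of all these bumps.

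\emph{Membership.} The sum $g_h$ of the bumps of width $h$ satisfies $\|g_h^{(i)}\|_{p,\RR}\le Cc_0h^{\beta-i}$ for $0\le i\le m+1$. Hence $\|f^{(i)}\|_{p,\RR}\le Cc_0$ for $i\le m$, and
\[
\|f^{(m)}(\cdot+t)-f^{(m)}\|_{p,\RR}\le Cc_0\sum_{h\in\mathcal H}h^{\beta-m}\min\{1,|t|/h\}\le Cc_0|t|^{\beta-m}.
\]
The last step uses that either $0<\beta-m<1$ or $\mathcal H$ has one element. So $f\in\mathbb N_p(\beta,1)$ for small $c_0$.

\emph{Testing.} Fix a block with $N=N_h$ cells, and condition on the choices made in the other blocks. Let $\PP_0$ be the law of $Y$ when the fixed block is left empty. Let $\mathcal L_i$ be the likelihood ratio, with respect to $\PP_0$, when its $i$th cell is chosen. For small $c_0$,
\[
\EE_0\mathcal L_i^2\le\exp(Cc_0^2a_h^2h/\eps^2)\le N^{1/2}.
\]
Any guess of the chosen cell is therefore correct with probability at most
\[
N^{-1}\EE_0\max_i\mathcal L_i\le N^{-1}\Big(\sum_i\EE_0\mathcal L_i^2\Big)^{1/2}\le N^{-1/4}\le2^{-1/4}.
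\]

\emph{Estimation.} Given $\tF$, guess in each block the cell whose bump is nearest to $\tF$ in the $L_r$ norm on the slab $\{x\in\cD_0:x_1\text{ lies in the block}\}$. By the triangle inequality, a wrong guess implies that $\tF-F$ has norm at least $ca_hh^{1/r}$ on that slab. This proves the lemma for $r=\infty$.

For $r<\infty$, let $X$ be the sum of $a_h^rh$ over the blocks with a wrong guess, and put $X_*=\sum_ha_h^rn_hh$. Then $X\le X_*$ and $\EE X\ge(1-2^{-1/4})X_*$, where the expectation includes the random choice of $f$. Consequently
\[
\EE\|\tF-F\|_r\ge c\,\EE X^{1/r}\ge cX_*^{1/r-1}\EE X\ge c(1-2^{-1/4})X_*^{1/r}.
\]
The maximal risk is at least this average risk.\qed

\end{document}
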